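\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
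\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\eps}{\varepsilon}

\title{The Batalin-Vilkovisky cohomology of the spinning particle\\
with extended supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classical Batalin-Vilkovisky cohomology of the spinning
particle coupled to $N$-extended $D=1$ supergravity, in every degree, for
every $N\ge1$ and a flat target of any dimension. It is assembled from
spaces of tensor fields, kernels and cokernels of conformal Killing
operators, and finite-dimensional representations of the conformal group.
In degrees $-k$ with $k>\binom N2+1$, it is nonzero and independent of $k$.
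For $N=2$, this stable cohomology is also calculated for an arbitrary
metric on the target.
\end{abstract}

Felder and Kazhdan \cite{FK} proposed an axiom for solutions of the classical
master equation. In mechanics, it forces the Batalin-Vilkovisky (BV)
cohomology of local functionals to vanish below degree $-1$. Getzler
\cite{G1} calculated this cohomology for the $N=1$ spinning particle and found
classes in every negative degree; he then extended the calculation to curved
targets with a magnetic field \cite{G2}. Boffo and Cederwall \cite{BC} have
shown that these classes are removed by adding the higher ghosts of a
Koszul-Tate resolution, and Getzler \cite{G3} that they are removed by passing
to the Moyal bracket. All of this work concerns $N=1$.

In this paper, we treat the spinning particle with any number $N$ of local
supersymmetries and gauged $\so(N)$ symmetry \cite{GT,HPPT1}, which in four
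dimensions describes massless fields of helicity $N/2$. Our main result,
Theorem~\ref{main}, gives its BV cohomology in all degrees for a flat target.
It adds to \cite{G1} even when $N=1$, since degrees $0$ and $1$ are expressed
there through an auxiliary complex whose cohomology is left uncalculated.
Conformal Killing tensors are familiar in degree $0$, from the work of
Eastwood \cite{Eastwood} on the Laplacian, Michel \cite{Michel} on the $N=1$
particle, and Bekaert and Grigoriev \cite{BekG} on singletons. We find that
with extended supersymmetry they may occur in negative degrees as well.

The calculation rests on the observation that the Koszul complex of the
constraints is a sum of Littlewood complexes, whose homology is known
\cite{Enright,SSW}. What remains is to determine the action of the ghosts,
which arranges these homology groups into strings that do not interact.

We also prove that the axiom fails whichever subalgebra of $\so(N)$ is gauged
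(Proposition~\ref{explicit}), and we calculate the cohomology below degree $-3$
for $N=2$ and a curved target (Theorem~\ref{curved}). We do not determine the
whole cohomology in these two variants, and we do not consider quantization.

\section{Review of the spinning particle with extended supersymmetry}

We work over $\CC$, and keep to the conventions of \cite{G1}. Let $V=\CC^d$,
$d\ge0$, with non-degenerate inner product $\eta$, written as a dot. Let
$W=\CC^N$, with orthonormal indices $i,j$. Let $\CO$ be the polynomial, smooth
or analytic functions on $\RR^d$, or the power series, in the coordinates
$x^\mu$. In each case the Poincar\'e lemma holds. Let $\h$ be the
complexification of a subalgebra of $\so(N,\RR)$. Except in
Sections~1--\ref{cocycles}, we take $\h=\so(N)$.

Let $\B$ be the free graded commutative superalgebra over $\CO$ on the
following generators, where the index $a$ labels a basis of $\h$:
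\[
\begin{array}{|c|c|c|c|}\hline
\text{ghost number} & -1 & 0 & 1\\ \hline
\text{even} & \psi^+_i & p_\mu & \gamma_i\\
\text{odd} & e^+,\ A^+_a & \theta^\mu_i & c,\ \sigma^a\\ \hline
\end{array}
\]
It has a Poisson bracket of degree $0$, given by
$\{p_\mu,x^\nu\}=-\delta^\nu_\mu$,
$\{\theta^\mu_i,\theta^\nu_j\}=-\delta_{ij}\eta^{\mu\nu}$, $\{c,e^+\}=-1$,
$\{\gamma_i,\psi^+_j\}=-\delta_{ij}$ and $\{\sigma^a,A^+_b\}=-\delta^a_b$.
Rotations of $\theta_i$, $\gamma_i$ and $\psi_i^+$ are generated by
\[
J_{ij}=\theta_i\cdot\theta_j-\gamma_i\psi^+_j+\gamma_j\psi^+_i .
\]
Let $J_a$ be the linear combinations corresponding to the basis of $\h$, with
$\{J_a,J_b\}=f_{ab}^kJ_k$, and write $\gamma^2=\gamma_i\gamma_i$. The BRST
charge
\begin{equation}\label{charge}
\Theta=\half c\,p\cdot p+\gamma_i\,p\cdot\theta_i-e^+\gamma^2
+\sigma^aJ_a+\half f_{ab}^k\sigma^a\sigma^bA^+_k
\end{equation}
defines a differential $\q=\{\Theta,-\}$. Let $\C\subset\B$ be the subalgebra
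of elements independent of the $\sigma^a$. Then $(\B,\q)$ is the
Chevalley-Eilenberg complex of $\h$ with coefficients in $(\C,\q_0)$, where
$\q_0p=\q_0\gamma_i=0$ and
\begin{equation}\label{q0}
\begin{aligned}
\q_0x&=-cp-\gamma_i\theta_i , & \q_0\theta_i&=-\gamma_ip , & \q_0c&=\gamma^2 ,\\
\q_0e^+&=-\half p\cdot p , & \q_0\psi^+_i&=-p\cdot\theta_i+2\gamma_ie^+ , &
\q_0A^+_a&=-J_a .
\end{aligned}
\end{equation}

The BV theory is obtained from $\Theta$ by the construction of Alexandrov et
al.\ \cite{AKSZ,GD}. Each coordinate $z$ of $\B$ is given a partner $\g z$, of
opposite parity and of ghost number one less:
\[
\begin{array}{|c|ccccccccc|}\hline
z & x & p & \theta_i & c & \gamma_i & \sigma^a & e^+ & \psi^+_i & A^+_a\\ \hline
\g z & p^+ & -x^+ & \theta^+_i & -e & \psi_i & -A^a & c^+ & \gamma^+_i & \sigma^+_a\\ \hline
\end{array}
\]
Thus the supergravity multiplet is $(e,\psi_i,A^a)$. Let $\A$ be the algebra
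of differential polynomials in the $z$ and $\g z$ with coefficients in $\CO$,
with total derivative $\p$, and let $\F=\A/\p\A$. Extend $\g$ to an odd
evolutionary vector field with $\g^2=0$. The solution of the classical master
equation is
\[
S=p\cdot\p x-\half\theta_i\cdot\p\theta_i+\p e^+c+\p\psi^+_i\gamma_i
+\p A^+_a\sigma^a+\g\Theta ,
\]
and its BV differential is the evolutionary vector field
\begin{equation}\label{s}
\s z=\q z ,\qquad \s(\g z)=\p z-\g(\q z) .
\end{equation}
When $N=1$, these are the action and the differential of \cite{G1}.

\section{General covariance}

By \eqref{s}, we have $[\s,\g]=\p$. This reduces the BV cohomology to that of
$\C$. The first assertion below is due to Barnich and Grigoriev \cite{BG}, and
the last is proved as in \cite{G1}.

\begin{lemma}\label{reduce}
The inclusion $\B\to\A$ is a quasi-isomorphism. With $\CH=H^*(\C^\h,\q_0)$,
\[
H^*(\A,\s)\cong H^*(\h)\otimes\CH ,\qquad
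H^k(\F,\s)\cong H^k(\A,\s)\oplus H^{k+1}(\A/\CC,\s) .
\]
\end{lemma}

\begin{proof}
Replacing each generator $\p^{\ell+1}z$ by
$\s(\p^\ell\g z)=\p^{\ell+1}z-\p^\ell\g(\q z)$ is a triangular change of
variables. It exhibits $\A$ as the tensor product of $\B$ with a contractible
algebra. The Lie algebra $\h$ is reductive, and $\C$ is a sum of
finite-dimensional simple $\h$-modules, of which only the trivial ones have
cohomology. This gives the formula for $H^*(\A,\s)$. Finally, in the exact
sequence $0\to\A/\CC\xrightarrow{\p}\A\to\F\to0$, the map $\p=[\s,\g]$ is
null-homotopic.
\end{proof}

\section{Cocycles of negative degree}\label{cocycles}

One series of cocycles is obtained by averaging those of \cite{G1} over the
unit sphere of $\RR^N$. Given a unit vector $w$, let $\theta_w=w_i\theta_i$,
and define $\gamma_w$ and $\psi^+_w$ likewise. Let
$\Omega_w=\theta_w^1\dots\theta_w^d$ and
$\iota(p)=p^\mu\p/\p\theta^\mu_w$. For $k\ge1$, set
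\[
y_k(w)=2k(\psi^+_w)^{k-1}e^+\Omega_w-(\psi^+_w)^k\iota(p)\Omega_w ,\qquad
\zeta_k=\int_{S^{N-1}}y_k(w)\,dw\in\A^{-k} .
\]

\begin{proposition}\label{explicit}
For any $N\ge1$, $d$ and $\h$, the element $\zeta_k$ is a cocycle, and it is
not a coboundary if $k+d$ is odd. Hence $H^{-k}(\F,\s)\ne0$ for all $k>1$.
\end{proposition}

\begin{proof}
Since $(p\cdot\theta_w)\Omega_w=0$, we have
$\q_0\bigl((\psi^+_w)^k\Omega_w\bigr)=\gamma_wy_k(w)$. As $\gamma_w$ is closed
and is not a zero-divisor, $\q_0y_k(w)=0$. The average $\zeta_k$ is
$O(N)$-invariant, so $\q\zeta_k=0$.

Now set to zero $p$, all of the $\gamma_i$ and $\sigma^a$, and the $\theta_i$
and $\psi^+_i$ with $i>1$. This kills the differential of each generator of
$\B$, and hence every coboundary. It takes $\zeta_k$ to
\[
2k\Bigl(\int_{S^{N-1}}w_1^{d+k-1}\,dw\Bigr)(\psi^+_1)^{k-1}e^+
\theta^1_1\dots\theta^d_1 ,
\]
which is nonzero when $k+d$ is odd. Apply Lemma~\ref{reduce}.
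\end{proof}

\section{The Koszul complex of the constraints}

Write $\lambda'$ for the transpose of a partition $\lambda$, and $\Sch_\lambda$
for its Schur functor. We evaluate Schur functors on superspaces, and $\Pi$
denotes reversal of parity. Given a superspace $U$, let
\[
K(U)=\Sym\bigl(V\otimes U\oplus\Pi\Sym^2U\bigr) ,\qquad
\delta\bigl(\Pi(uv)\bigr)=-\eta_{\mu\nu}u^\mu v^\nu .
\]
Here $u^\mu$ are the generators of $V\otimes U$ associated to $u\in U$, and
$\Pi\Sym^2U$ is placed in degree $-1$. This Koszul complex decomposes as
\[
K(U)=\bigoplus_\lambda L_\lambda(V)\otimes\Sch_\lambda(U) ,
\]
where $L_\lambda(V)$ is a finite complex of $O(V)$-modules, the
\emph{Littlewood complex}.

Consider the decreasing sequence
\[
X_d(\lambda)=(a_1,a_2,\dots) ,\qquad a_j=\lambda'_j-j+1-d/2 .
\]
Call $\lambda$ \emph{regular} if $a_j+a_k\ne0$ for all $j<k$, and
\emph{singular} otherwise. If $\lambda$ is regular, let
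\[
i_d(\lambda)=\#\{j<k\mid a_j+a_k>0\} .
\]
Arrange the numbers $-|a_j|$ in decreasing order, and reverse the sign of the
first if an odd number of the $a_j$ are positive. The result is $X_d(\mu)$ for a
partition $\mu=\tau_d(\lambda)$ with $\mu'_1+\mu'_2\le d$. Let $V_{[\mu]}$ be
the irreducible $O(V)$-module of traceless tensors of symmetry type $\mu$. The
theorem of Sam, Snowden and Weyman \cite[Section~4]{SSW}, which is a form of
Enright's formula \cite{Enright}, states that
\begin{equation}\label{SSW}
H^*(L_\lambda(V))=
\begin{cases}
V_{[\tau_d(\lambda)]}\ \text{in degree $-i_d(\lambda)$}, & \lambda\text{ regular},\\
0 , & \lambda\text{ singular}.
\end{cases}
\end{equation}
We drop the subscript $d$ when no confusion can arise. Our answer is expressed
through the graded spaces
\[
\CT_\lambda=\CO\otimes H^*(L_\lambda(V)) ,\qquad
\CK_\Lambda=H^*(L_\Lambda(V\oplus\CC^2)) .
\]
By \eqref{SSW}, each is either zero or concentrated in a known degree. The first
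is a space of tensor fields, and the second is an irreducible representation of
the conformal group $O(d+2)$.

By a \emph{module}, we mean a functor
$M(U)=\bigoplus_\lambda M_\lambda\otimes\Sch_\lambda(U)$ with a natural action
of the algebra $\Sym(U)$; see \cite{SS}. The free module
$F^\nu=\Sym\otimes\Sch_\nu$ satisfies $\Hom(F^\nu,M)=M_\nu$. By Pieri's rule,
$F^\nu_\lambda$ is a line if $\lambda/\nu$ is a horizontal strip, that is, if
$\lambda_{k+1}\le\nu_k\le\lambda_k$ for all $k$, and is zero otherwise.

Yoneda's lemma now shows that a map $M_\lambda\to M_\mu$ natural in $M$
vanishes unless $\mu/\lambda$ is a horizontal strip. In that case it is a
multiple of a fixed nonzero natural map, the \emph{Pieri map}. Olver's lemma
(see \cite[Section~1.3]{SS}) states that the Pieri map
$F^\nu_\lambda\to F^\nu_\mu$ is an isomorphism whenever both spaces are nonzero.

For $n\ge0$, let
\[
\Lambda^{(n)}=(\Lambda_1+1,\dots,\Lambda_n+1,\Lambda_{n+2},\Lambda_{n+3},\dots) .
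\]
The shape $\Lambda^{(n+1)}/\Lambda^{(n)}$ lies in a single row, while
$\Lambda^{(n+2)}/\Lambda^{(n)}$ has two boxes in one column. Thus the Pieri maps
form a complex, of the kind studied in \cite{EFW}:
\[
B_\Lambda(M)=\bigl(M_{\Lambda^{(0)}}\to M_{\Lambda^{(1)}}\to
M_{\Lambda^{(2)}}\to\cdots\bigr) ,
\]
with $M_{\Lambda^{(n)}}$ in degree $n$. For a complex of modules, we take the
total complex.

\begin{lemma}\label{free}
The complex $B_\Lambda(F^\nu)$ is exact.
\end{lemma}

\begin{proof}
Call an index $k\ge1$ high if $\Lambda_{k+1}<\nu_k\le\Lambda_k+1$, and low if
$\Lambda_{k+2}\le\nu_k\le\Lambda_{k+1}$. The term of degree $n$ is nonzero
exactly when all indices are high or low, those less than $n$ are high, and
those greater than $n$ are low. So either all terms vanish, or exactly two
consecutive terms are nonzero. In the second case, Olver's lemma applies.
\end{proof}

We make $\CO\otimes K$ into a complex of modules by letting $u\in U$ act as
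$u^\mu\p/\p x^\mu$. Its Pieri maps are $O(V)$-invariant differential operators
with constant coefficients, homogeneous of order $|\mu|-|\lambda|$. In
particular, with $\lambda^+=(\lambda_1+1,\lambda_2,\lambda_3,\dots)$, we obtain
a first-order operator
\[
\nabla_\lambda:\CT_\lambda\to\CT_{\lambda^+} .
\]

We will use the homological perturbation lemma in the following form. Let
$(\iota,\pi,h)$ be a contraction of a complex onto its cohomology, and let $t$
be a perturbation of the differential such that $ht$ is locally nilpotent. Then
the perturbed complex is homotopy equivalent to the unperturbed cohomology,
with differential $\sum_k\pi t(-ht)^k\iota$.

The next proposition builds a version of the conformal
Bernstein-Gelfand-Gelfand complexes out of Littlewood complexes. The use of
homological perturbation for this purpose is standard \cite{CD}.

\begin{proposition}\label{BGG}
\begin{enumerate}
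\item[(a)] The cohomology of $B_\Lambda(\CO\otimes K)$ is isomorphic to
$\CK_\Lambda$, as a graded $O(V)$-module.
\item[(b)] Let $\pi_\Lambda:\CK_\Lambda\to\CT_{\Lambda^{(0)}}$ be induced by
projection to the term $n=0$. It is injective if $d>0$ and $\Lambda^{(0)}$ is
regular, and surjective if $d=0$.
\item[(c)] If $\lambda$ and $\lambda^+$ are both regular, then
$i(\lambda^+)=i(\lambda)$, $\tau(\lambda^+)=\tau(\lambda)^+$ and
$\nabla_\lambda\ne0$. If also $d\ge3$, then
$\ker\nabla_\lambda\cong\CK_{(\lambda_1,\lambda)}$.
\end{enumerate}
\end{proposition}

Since $V\otimes V_{[\mu]}$ is multiplicity-free, (c) identifies
$\nabla_\lambda$ up to a nonzero scalar. It is the \emph{conformal Killing
operator}, which takes the gradient of a tensor field of type $\tau(\lambda)$
and projects it to type $\tau(\lambda)^+$.

\begin{proof}
Let $\CC[\xi]$ be the ring of operators generated by $\xi_\mu=\p/\p x^\mu$, so
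that
\[
B_\Lambda(\CO\otimes K)=\CO\otimes_{\CC[\xi]}B_\Lambda(\CC[\xi]\otimes K) .
\]
The complex $L_\lambda$ lies in degrees at least $-|\lambda|/2$, and
$|\Lambda^{(n)}|\le|\Lambda|+n$. Hence only finitely many $n$ contribute to each
total degree. Contracting each $L_{\Lambda^{(n)}}$ equivariantly onto its
cohomology, we replace $B_\Lambda(\CC[\xi]\otimes K)$ by a homotopy equivalent
complex
\[
P=\bigoplus_n\CC[\xi]\otimes H^*(L_{\Lambda^{(n)}})[-n] ,
\]
where $[-n]$ raises degrees by $n$. The differential of $P$ increases $n$, and
its matrix entries are homogeneous of positive degree in $\xi$.

If we specialize $\xi$ to a nonzero vector, each term of $K$ becomes a sum of
free modules. By Lemma~\ref{free}, $P$ is exact at every point $\xi\ne0$.

We next locate the terms of $P$. Let $X=X_{d+2}(\Lambda)$. Its complement $Y$ in
$\Z+d/2$ consists of the increasing sequence $t_n=n-\Lambda_{n+1}-d/2$,
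$n\ge0$. Similarly, the complement of $X_d(\Lambda^{(n)})$ is
$Y\setminus\{t_n\}$, so that
\[
X_d(\Lambda^{(n)})=X\cup\{t_n\} .
\]
If $\Lambda$ is singular in dimension $d+2$, then $P=0$ and $\CK_\Lambda=0$.
Suppose that it is regular, and let $i=i_{d+2}(\Lambda)$. Then $\Lambda^{(n)}$ is
regular exactly when $t_n$ lies in $Z=Y\cap-Y$. The corresponding term of $P$
has degree $n-i_d(\Lambda^{(n)})=-i+\phi(t_n)$, where
\[
\phi(t)=\#\{y\in Y\mid y<t\}-\#\{a\in X\mid -a<t\} .
\]
For large $t\in\Z+d/2$, this equals $(t+d/2)-(t-d/2-1)=d+1$. On the other hand,
$Y$ is the disjoint union of $Z$ and $(-X)\setminus\{0\}$. So $\phi(t)$ is the
number of elements of $Z$ less than $t$, reduced by one if $0\in X$ and $t>0$.
Since $Z=-Z$, it follows that $P$ has exactly one term in each degree
$-i,\dots,-i+d$, occurring in order of increasing $n$, except that it has two
terms in degree $-i+d/2$ when $0\in X$.

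Thus $P$ is a complex of length $d$ of finitely generated free
$\CC[\xi]$-modules, exact away from the origin. By the acyclicity lemma
\cite[Lemma~20.11]{Eisenbud}, it is a minimal free resolution of a
finite-dimensional graded module. The same is true of its dual.

By the Poincar\'e lemma, $\Tor_q^{\CC[\xi]}(\CO,\CC)$ vanishes for $q\ne d$, and
is a line for $q=d$. Induction on the length of the resolved module shows that
the cohomology of $\CO\otimes_{\CC[\xi]}P$ is finite-dimensional, lies in degree
$-i$, and is the same as when $\CO$ is the polynomial ring. It is therefore
determined by its Euler characteristic.

Let $\chi_\lambda(g)$ be the supertrace of $g\in O(V)$ on $L_\lambda(V)$. By the
definition of $K$,
\[
\Phi_g=\sum_\lambda\chi_\lambda(g)s_\lambda(y)
=\prod_{j\le k}(1-y_jy_k)\prod_j\det(1-y_jg)^{-1} .
\]
Bernstein's operator $s_\lambda\mapsto\sum_{m\in\Z}z^ms_{(m,\lambda)}$ acts by
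subtracting $z^{-k}$ from the $k$th power sum for each $k$, and then multiplying
by $\prod_j(1-zy_j)^{-1}$ \cite[Section~I.5, Example~29]{Macdonald}. It thus takes
$\Phi_g$ to $\det(1-g/z)\,\Phi_{g\oplus z\oplus z^{-1}}$. The function
$s_{(m,\lambda)}$ equals $\pm s_\Lambda$ exactly when $\lambda=\Lambda^{(n)}$ and
$m=\Lambda_{n+1}-n$ for some $n$, and the sign is then $(-1)^n$. Hence
\[
\det(1-g/z)^{-1}\sum_n(-1)^nz^{\Lambda_{n+1}-n}\chi_{\Lambda^{(n)}}(g)
=\chi_\Lambda(g\oplus z\oplus z^{-1}) .
\]
The left side is the Euler characteristic of $\CC[x]\otimes_{\CC[\xi]}P$, graded
so that $x$ has weight $z^{-1}$ and the $n$th term has weight
$z^{\Lambda_{n+1}-n}$. Setting $z=1$ and using \eqref{SSW} proves (a).

If $d>0$ and $\Lambda^{(0)}$ is regular, then $n=0$ gives the only term of $P$ of
degree $-i$. If $d=0$, the differential of $P$ vanishes. This proves (b).

In (c), we have $d>0$, since for $d=0$ regular partitions have even size. The
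statements about $i$ and $\tau$ are clear if $\lambda$ is empty. Otherwise let
$r=\lambda_1$. Passing to $\lambda^+$ changes only $a_{r+1}$, from $-r-d/2$ to
$1-r-d/2$. Regularity of both partitions forces $|a_j|<r-1+d/2$ for $j\le r$,
and the two statements follow.

Now take $\Lambda=(\lambda_1,\lambda)$, so that $\Lambda^{(0)}=\lambda$ and
$\Lambda^{(1)}=\lambda^+$. The only component of the differential of $P$ entering
the term $n=1$ is $\nabla_\lambda$. It is nonzero, because the dual of $P$ is a
minimal resolution. If $d\ge3$, the terms $n=0,1$ are the only ones in degrees
$-i$ and $1-i$, so the kernel is given by (a).
\end{proof}

\section{The cohomology of the ghosts}

From now on, $\h=\so(N)$. Let $E=\CC\bp\oplus\Pi W$, with even basis vector $\bp$
and odd basis vectors $\bt_i$. Let $Q_i$ be the odd endomorphism of $E$ with
$Q_i\bt_j=-\delta_{ij}\bp$ and $Q_i\bp=0$. Given a module $M$, consider the complex
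\[
C(M)=\bigl(M(E)[c,\gamma_i]\bigr)^{\so(N)} ,
\]
graded by the degree in the ghosts, with differential $\dd_0+\dd_1$, where
\[
\dd_0=\gamma_iQ_i+\gamma^2\frac{\p}{\p c} ,\qquad \dd_1=-c\,\bp-\gamma_i\bt_i .
\]
Identify $\bp^\mu$, $\bt_i^\mu$, $\Pi(\bp\bp)$, $\Pi(\bp\bt_i)$ and
$\Pi(\bt_i\bt_j)$ with $p^\mu$, $\theta_i^\mu$, $2e^+$, $\psi^+_i$ and $A^+_{ij}$.
Comparison with \eqref{q0} shows that $\q_0=\delta+\dd_0+\dd_1$, that is,
\begin{equation}\label{identify}
\C^{\so(N)}=C(\CO\otimes K) .
\end{equation}

For $m\ge0$ and $\eps\in\{0,1\}$, let
\[
\CP^\eps_m=\{\kappa\mid\kappa_1\le m,\
\kappa'_1\equiv\dots\equiv\kappa'_m\equiv\eps\bmod 2\} ,
\]
and let $\CP_m$ be the disjoint union of $\CP^0_m$ and $\CP^1_m$. Thus $\CP_0$
contains the empty partition twice. We take $\CP^\eps_{-1}$ to be empty. The space
$\Sch_\kappa(\Pi W)\cong\Sch_{\kappa'}(W)$ contains $\so(N)$-invariants exactly when
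$\kappa\in\CP_N$. They then form a line, on which $O(N)$ acts by $\det^\eps$.
Define
\begin{align*}
\CS_N&=\{(j,\kappa)\mid\kappa\in\CP_N,\ j\ge\max(\kappa_1,N-1)\} ,\\
\CI_N&=\{(N,\kappa)\mid\kappa\in\CP_N,\ \kappa_1=N\}\cup
\{(N-1,N-1,\kappa)\mid\kappa\in\CP^0_{N-1}\} .
\end{align*}

\begin{proposition}\label{strings}
The complex $C(M)$ is homotopy equivalent, naturally in $M$, to the direct sum
of the following complexes:
\begin{enumerate}
\item[(i)] the Pieri map $M_\lambda\to M_{\lambda^+}$, in degrees $0$ and $1$, for
$\lambda\in\CS_N$;
\item[(ii)] the space $M_\lambda$, in degree $1$, for $\lambda\in\CI_N$;
\item[(iii)] the subcomplex of $B_\Lambda(M)$ of degrees $n\ge\eps$, for
$\eps\in\{0,1\}$ and $\Lambda\in\CP^\eps_{N-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\bp$, $\bt_i$, $\gamma_i$ and $c$ the weights $2$, $1$, $-1$ and $-2$. Both
$\dd_0$ and $\dd_1$ preserve the weight $\omega$, and the character $\det^\eps$ by
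which $O(N)$ acts. The operator $\dd_0$ acts on each space
$\Sch_\lambda(E)[c,\gamma_i]$ separately, while $\dd_1$ increases $|\lambda|$ by one.
In degree $n$ and weight $\omega$, we have
\begin{equation}\label{bound}
|\lambda|\le\omega+2n .
\end{equation}

\emph{Step 1: the operator $\gamma_iQ_i$.} Let $U$ be a vector space with basis
$u_1,u_2,\dots$. Kostant's theorem \cite{Kostant} calculates the cohomology of the
abelian Lie algebra $\Hom(U,\CC\bp)$ with coefficients in
$\Sch_\lambda(\CC\bp\oplus U)$. In degree $m$, it is $\Sch_{\lambda^{(m)}}(U)$, and its
cocycles have degree $\lambda_{m+1}$ in $\bp$. The highest weight cocycle is
$u_1\wedge\dots\wedge u_m\otimes v_m$, where $v_m$ is the extremal vector of weight
\[
(\lambda_{m+1}\mid\lambda_1,\dots,\lambda_m,\lambda_{m+2},\dots) .
\]
If $\lambda_{m+1}=\lambda_{m+3}$, then $v_m=v_{m+2}$, and the product
$\bigwedge^2U\otimes H^m\to H^{m+2}$ is surjective. These are statements about
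polynomial functors of $U$, so they hold for $U=\Pi W$. The cochain complex is
then $\Sch_\lambda(E)[\gamma_i]$, with differential $\gamma_iQ_i$.

Put $\kappa=\lambda^{(m)}$ and $j=\lambda_{m+1}$. The pair $(\lambda,m)$ is recovered
from the arbitrary pair $(\kappa,j)$, $j\ge0$, by
\begin{equation}\label{recover}
m=\kappa'_{j+1} ,\qquad
\lambda=(\kappa_1-1,\dots,\kappa_m-1,j,\kappa_{m+1},\kappa_{m+2},\dots) .
\end{equation}
Thus the $\so(N)$-invariant cohomology, summed over $\lambda$, has a basis
$[\kappa,j]$, with $\kappa\in\CP_N$ and $j\ge0$. The class $[\kappa,j]$ has degree $m$
and weight $|\lambda|+j-m$.

Let $\tilde\kappa$ be obtained by adding two boxes to column $j+1$ of $\kappa$. We
claim that $\gamma^2[\kappa,j]$ is a nonzero multiple of $[\tilde\kappa,j]$ if
$\tilde\kappa\in\CP_N$, and vanishes otherwise. Multiplication by $\gamma^2$ preserves
$\lambda$ and $j$, which proves the second assertion. If $\tilde\kappa\in\CP_N$, then
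$\lambda_{m+1}=\lambda_{m+3}$, and the product is the projection
\[
\Sym^2W\otimes\Sch_{\kappa'}W\to\Sch_{\tilde\kappa'}W .
\]
After dividing by $(\det W)^\eps$, we may write $\kappa'=2\alpha$ and
$\tilde\kappa'=2\beta$. The spherical functions of the pair $(GL(N),O(N))$ are the
zonal polynomials $Z_\alpha$. So the projection is nonzero on the product of the
invariant vectors if $Z_\beta$ occurs in $Z_{(1)}Z_\alpha$. It does, since the Pieri
coefficient for adding one box is positive
\cite[VI.(6.24) and Section~VII.3]{Macdonald}.

\emph{Step 2: the operator $\dd_0$.} Let $G_\lambda$ be the cohomology of $\dd_0$ on
$\Sch_\lambda(E)[c,\gamma_i]^{\so(N)}$. It is the sum of the cokernel of $\gamma^2$ and
$c$ times its kernel. By Step~1, $\bigoplus_\lambda G_\lambda$ has the basis
\begin{align*}
[\kappa,j] ,&\quad\text{where $j\ge N$, or $\kappa'_{j+1}-\kappa'_{j+2}\le1$;}\\
c[\kappa,j] ,&\quad\text{where $j\ge N$, or $j\ge1$ and $\kappa'_j=\kappa'_{j+1}$.}
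\end{align*}
We sort these classes into strings.

\emph{Short strings.} If $j\ge\max(\kappa_1,N-1)$, the classes $[\kappa,j]$ and
$c[\kappa,j+1]$ have degrees $0$ and $1$. They belong to the partitions
$\lambda=(j,\kappa)$ and $\lambda^+$, and give the terms of (i).

\emph{Long strings.} Suppose that $\kappa\in\CP^\eps_N$, $j\le N-2$ and
$\kappa'_{j+1}=\kappa'_{j+2}=m$. Let
\[
\Lambda=(\kappa_1-2,\dots,\kappa_m-2,j,j,\kappa_{m+1},\kappa_{m+2},\dots) .
\]
Its columns are $\kappa'_1+2,\dots,\kappa'_j+2,\kappa'_{j+3},\dots,\kappa'_N$, so
$\Lambda\in\CP^\eps_{N-2}$. By \eqref{recover}, the classes $[\kappa,j]$ and
$c[\kappa,j+1]$ belong to $\Lambda^{(m)}$ and $\Lambda^{(m+1)}$. They have degrees $m$
and $m+1$, and both have weight $|\Lambda|$. Each pair $(\Lambda,m)$ with
$\Lambda\in\CP^\eps_{N-2}$ and $m\equiv\eps\bmod2$ arises exactly once, from
$j=\Lambda_{m+1}=\Lambda_{m+2}$. These classes give the terms of (iii).

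\emph{Isolated classes.} There remain the classes $c[\kappa,N]$ with $\kappa_1=N$, and
$[\kappa,N-1]$ with $\kappa'_N=1$. They have degree $1$, and give the terms of (ii).

\emph{Step 3: the strings do not interact.} Choose a contraction of each complex
$\Sch_\lambda(E)[c,\gamma_i]^{\so(N)}$ onto $G_\lambda$, preserving $\omega$ and $\eps$. By
\eqref{bound}, the perturbation lemma applies to $\dd_1$. It gives a natural homotopy
equivalence of $C(M)$ with $\bigoplus_\lambda M_\lambda\otimes G_\lambda$. The components
of the new differential are natural maps $M_\lambda\to M_\mu$, and hence multiples of
Pieri maps. A nonzero component raises the degree by one, preserves $\omega$ and
$\eps$, and has $\mu/\lambda$ a horizontal strip. We show that it joins consecutive
members of one string.

Suppose that the source has degree $0$. It is then a class $[\kappa,j]$ with
$\lambda=(j,\kappa)$. A class of degree $1$ without a factor $c$ has $\eps=1$ and
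$\mu_1=N-1$. This cannot be the target, since $\eps=1$ implies
$\lambda_1\ge\kappa_1=N$. So the target is $c[\hat\kappa,\hat\jmath]$, with
$\mu=(\hat\jmath,\hat\kappa)$. The columns of $\hat\kappa$ exceed those of $\kappa$ by at
most one, and have the same parity; hence $\hat\kappa=\kappa$. Comparing weights gives
$\hat\jmath=j+1$, as required.

Suppose that the source has degree $n\ge1$. The target then lies in a long string,
so $\mu=\Gamma^{(n+1)}$ with $\Gamma\in\CP^\eps_{N-2}$, and $\lambda_1\le\mu_1\le N-1$. Thus
the source lies in a long string, or is an isolated class with
$\lambda=(N-1,N-1,\kappa)$. In both cases, $\lambda=\Lambda^{(n)}$ and $\omega=|\Lambda|$,
where in the second case $\Lambda$ is the non-monotone sequence
$(N-2,N-1,N-1,\kappa)$.

The sequence $\Lambda$ satisfies $\Lambda_k=\Lambda_{k+1}$ for $k\not\equiv\eps\bmod2$, and
$\Lambda_1=N-2$ if $\eps=1$. The same holds for $\Gamma$. Since $\mu/\lambda$ is a
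horizontal strip,
\[
\Gamma_k\ge\Lambda_k\quad(k\ne n+1,n+2) ,\qquad
\Gamma_{k+1}\le\Lambda_k\quad(k\ne n+1) .
\]
It follows that $\Gamma$ and $\Lambda$ agree on each pair $(k,k+1)$ with
$k\not\equiv\eps$, with the possible exception of $k=n+1$. Since
$|\Gamma|=|\Lambda|$, they agree there too. Thus $\Gamma=\Lambda$, which also rules out
the isolated class.

\emph{Step 4: the arrows are nonzero.} We first show that $C(F^\nu)$ has cohomology
only in degree $1$. Filter the complex
\[
F^\nu(E)[c,\gamma_i]=\CC[\bp,\bt_i,c,\gamma_i]\otimes\Sch_\nu(E)
\]
by $|\lambda|-n$, which is preserved by $\dd_1$ and lowered by $\dd_0$. By
\eqref{bound}, the filtration is finite in each weight and degree. On the first
factor, $\dd_1$ is the Koszul differential of the regular sequence
$(\bp,\gamma_1,\dots,\gamma_N)$. Its cohomology is spanned by $c\,\bt_1\dots\bt_N$, which
has degree $1$. Taking invariants proves the assertion.

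Now consider an arrow $M_\lambda\to M_\mu$ in a string, starting in degree $n$, and take
$M=F^\lambda$. Then $M_\lambda$ and $M_\mu$ are lines, and the next term of the string is
zero. If the arrow vanished, $C(M)$ would have cohomology in degree $0$ if $n=0$,
and in degree $n+1$ if $n\ge1$. Both are impossible. After rescaling the basis, the
arrows are therefore the Pieri maps.
\end{proof}

\section{The Batalin-Vilkovisky cohomology: flat target}

We can now state the main result. The spaces $\CT_\lambda$ and $\CK_\Lambda$ are given
by \eqref{SSW}, and the maps $\nabla_\lambda$ and $\pi_\Lambda$ are described in
Proposition~\ref{BGG}.

\begin{theorem}\label{main}
For all $N\ge1$ and $d\ge0$, we have
$H^*(\A,\s)\cong H^*(\so(N))\otimes\CH$, where
\begin{align*}
\CH\cong{}&\bigoplus_{\lambda\in\CS_N}
\bigl(\ker\nabla_\lambda\oplus(\coker\nabla_\lambda)[-1]\bigr)
\ \oplus\ \bigoplus_{\lambda\in\CI_N}\CT_\lambda[-1]\\
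&\oplus\bigoplus_{\Lambda\in\CP^0_{N-2}}\CK_\Lambda
\ \oplus\bigoplus_{\Lambda\in\CP^1_{N-2}}
\bigl(\ker\pi_\Lambda\oplus(\coker\pi_\Lambda)[-1]\bigr) .
\end{align*}
The cohomology $H^k(\F,\s)$ is the sum of $H^k(\A,\s)$ and $H^{k+1}(\A,\s)$, except
that the class of $1$ is omitted from the second summand when $k=-1$.
\end{theorem}

\begin{proof}
The equivalence of Proposition~\ref{strings} and its homotopies are natural, so they
apply to the complex of modules $\CO\otimes K$. By \eqref{identify}, the result
calculates $\CH$.

The complexes (i) and (ii) give the first two sums. For $\eps=0$, the cohomology of
(iii) is $\CK_\Lambda$, by Proposition~\ref{BGG}. For $\eps=1$, the complex (iii) is the
kernel of the surjection
$B_\Lambda(\CO\otimes K)\to\CO\otimes L_{\Lambda^{(0)}}$, and the long exact sequence gives
the last sum. The remaining assertions follow from Lemma~\ref{reduce}, since $1$ is
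not a coboundary.
\end{proof}

In particular, $\CH$ vanishes above degree $1$. In the opposite direction, the answer
stabilizes. Define the finite-dimensional $O(V)$-module
\[
\mathsf{R}_N=\det V\otimes
\bigoplus_{\substack{\nu\in\CP_{N-1}\\ \nu\ \text{regular}}}V_{[\tau(\nu)]} .
\]
It is nonzero, since the empty partition contributes.

\begin{corollary}\label{stable}
If $k>\binom N2$, then $\CH^{-k}\cong\CO\otimes\mathsf{R}_N$, and $H^{-k}(\A,\s)$ is the
sum of $2^{\lfloor N/2\rfloor}$ copies of this space. If $k>\binom N2+1$, then
$H^{-k}(\F,\s)$ is the sum of $2^{\lfloor N/2\rfloor+1}$ copies.
\end{corollary}

\begin{proof}
Suppose that $\lambda$ is regular and $\lambda_1\le m$, where $m\ge1$. The numbers $a_j$
with $j>m$ are all the elements of $\Z+d/2$ up to $-m-d/2$. Hence
\begin{equation}\label{narrow}
a_1<m+d/2 ,\qquad i(\lambda)\le\tbinom m2 .
\end{equation}
This shows that the sum defining $\mathsf{R}_N$ is finite. It also shows that the last
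two sums in Theorem~\ref{main}, and the spaces $\CT_\lambda$ with $\lambda_1\le N$, do not
contribute in degree $-k$.

The remaining partitions have the form $\lambda=(r,\kappa)$, with $r>N$ and
$\kappa\in\CP_N$. Each occurs twice in the short strings, once in degree $0$ and once in
degree $1$. The numbers $a_j$ with $j>N$ are now all the elements of $\Z+d/2$ up to
$1-N-d/2$, except for $1-r-d/2$. If $\lambda$ is regular, there are thus two
possibilities: either $a_1<N-1+d/2$ and $i(\lambda)\le\binom N2$, or $a_1=r-1+d/2$. Only
the second can contribute. In this case, $(r\pm1,\kappa)$ are singular, so $\lambda$
contributes $\CT_\lambda\oplus\CT_\lambda[-1]$.

When $a_1=r-1+d/2$, we have $\kappa'=(d+r-2,\nu'_1,\dots,\nu'_{N-1})$, where
$\nu\in\CP^\eps_{N-1}$ and $\eps\equiv d+r\bmod2$. The set $X_d(\lambda)$ is obtained from
$X_d(\nu)$ by reversing the sign of $1-r-d/2$. Hence $\lambda$ is regular exactly when
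$\nu$ is, and then
\[
i(\lambda)=i(\nu)+r-1 ,\qquad V_{[\tau(\lambda)]}\cong\det V\otimes V_{[\tau(\nu)]} .
\]
Every regular $\nu\in\CP^\eps_{N-1}$ arises in this way for each $r>N$ of the right
parity, since \eqref{narrow} with $m=N$ gives $\nu'_1\le d+N-1\le d+r-2$.

The pair $(r,\nu)$ contributes in degree $-k$ when $r=k+1-i(\nu)$ or $r=k+2-i(\nu)$.
Both values exceed $N$, since $i(\nu)\le\binom{N-1}2$, and exactly one has the right
parity. This proves the formula for $\CH^{-k}$. The rest follows because $H^*(\so(N))$
is an exterior algebra on $\lfloor N/2\rfloor$ generators of positive degree.
\end{proof}

For $N=1$, we have $\mathsf{R}_1=\det V\oplus\det V$. Thus $H^{-k}(\A,\s)\cong\CO^2$ for
$k>0$ and $H^{-k}(\F,\s)\cong\CO^4$ for $k>1$, in agreement with \cite{G1}. If $d>0$,
Theorem~\ref{main} gives the remaining groups as
\[
H^0(\A,\s)\cong\CO^2\oplus\bigoplus_\lambda\ker\nabla_\lambda ,\qquad
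H^1(\A,\s)\cong\bigoplus_{q\ne1}\CO\otimes\textstyle\bigwedge^qV\ \oplus\
\displaystyle\bigoplus_\lambda\coker\nabla_\lambda ,
\]
where $\lambda$ runs over the empty partition and the hooks with fewer than $d$ rows.

For $N=2$, the regular partitions in $\CP_1$ are the columns $(1^q)$ with $0\le q\le d$.
Thus $\mathsf{R}_2\cong\det V\otimes\bigwedge V$, and the functions of the $N=1$ theory are
replaced by differential forms of all degrees.

\section{The Batalin-Vilkovisky cohomology: curved target, $N=2$}

Besides $N=1$, there is one value of $N$ for which the model exists for an arbitrary
metric, namely $N=2$ \cite{HPPT1,HPPT2}. As in \cite{G2}, let the target be a connected
open subset $T\subset\RR^d$ with a pseudo-Riemannian metric and an orthonormal moving
frame. Let $\CO=C^\infty(T)$, and let $\Omega^*(T)$ be the space of differential forms.

The variable $p$ is now the covariant momentum for the Levi-Civita connection $\nabla$.
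In \eqref{charge}, the Hamiltonian $\half p\cdot p$ acquires a constant multiple of
$R_{\mu\nu\rho\sigma}\theta_1^\mu\theta_1^\nu\theta_2^\rho\theta_2^\sigma$, where $R$ is the
curvature. Formula \eqref{s} and Lemma~\ref{reduce} continue to hold, in Darboux
coordinates.

\begin{theorem}\label{curved}
Let $N=2$. For any metric on $T$, we have
$H^{-k}(\A,\s)\cong\Omega^*(T)^{\oplus2}$ if $k\ge3$, and
$H^{-k}(\F,\s)\cong\Omega^*(T)^{\oplus4}$ if $k\ge4$.
\end{theorem}

\begin{proof}
The algebra $\C$ is the space of sections of the bundle with fibre $K(E)[c,\gamma_i]$
associated to the frame bundle. Its differential is
\[
\q_0=(\delta+\dd_0)+t_1+t_2+t_3 .
\]
Here $t_1=-(cp+\gamma_i\theta_i)\cdot\nabla$, while $t_2$ and $t_3$ are algebraic operators,
linear in $R$ and $\nabla R$ respectively. Each $t_\ell$ preserves $\omega$ and increases
$|\lambda|$ by $\ell$.

The fibre is finite-dimensional in each weight and ghost number. So we may contract
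$\delta+\dd_0$ equivariantly for $O(V)$, preserving $\lambda$ and $\omega$, and apply the
perturbation lemma. We obtain a differential on
$\bigoplus_\lambda\CT_\lambda\otimes G_\lambda$ which preserves $\omega$ and increases
$|\lambda|$. Applied to a tensor field $f$, the part which increases $|\lambda|$ by one is an
$O(V)$-equivariant linear function of $\nabla f$. The part which increases it by two is
such a function of $\nabla\nabla f$ and $R\otimes f$.

The long strings lie in non-negative degrees when $N=2$. By the proof of
Corollary~\ref{stable}, the complex in degree $-k\le-2$ therefore consists of one copy
of $\Omega^q(T)\otimes\det V$ for each $0\le q\le d$. This copy has $\nu=(1^q)$ and
$r=k+1+b$, where $b\in\{0,1\}$ is the power of $c$. It follows that
\[
|\lambda|=d+2k+2b+q ,\qquad \omega=|\lambda|+r-2b=d+3k+1+b+q .
\]
Let $k\ge3$, and consider a component of the differential from $(k,q,b)$ to
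$(k-1,\hat q,\hat b)$. Comparing weights gives $\hat q+\hat b=q+b+3$. Thus $|\lambda|$
increases by $\ell=1+\hat b-b\in\{1,2\}$, and $\hat q=q+4-\ell$.

By Weyl's first fundamental theorem, this component is a linear combination of
contractions with the metric, followed by antisymmetrization. If $\ell=1$, there are
none, since a $(q+3)$-form cannot be made from the $q+1$ indices of $\nabla f$. If
$\ell=2$, the only expression in $\nabla\nabla f$ is the second exterior derivative of $f$,
which vanishes. An expression in $R\otimes f$ has a single contraction. If this lies
within $R$, we antisymmetrize the Ricci tensor. If it joins $R$ to $f$, we
antisymmetrize three indices of $R$. Both give zero, as does a contraction within $f$.

Hence the differential vanishes in degrees $-k\le-3$, and $\CH^{-k}\cong\Omega^*(T)$ for
$k\ge3$. The theorem follows from Lemma~\ref{reduce}.
\end{proof}

\end{document}
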